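\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[$\ell^1$-contractive isometries]{A short proof of the factorization of
$\ell^1$-contractive isometries on noncommutative $L^2$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Merdy and Zadeh proved that an isometry $T\colon L^2(\M)\to L^2(\N)$
between semifinite noncommutative $L^2$-spaces has a Yeadon type
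factorization if and only if it is $\ell^1$-contractive, if and only if it
is $\ell^1_2$-contractive. We give a short proof of this theorem which does
not use the structure theory of separating maps. A computation with
positive $2\times2$ matrices shows that an $\ell^1_2$-contractive isometry
satisfies $T(a)^*T(b)=|T(a)|\,|T(b)|$ for all positive $a,b$. Hence $T$ is
the product of a partial isometry and a positive isometry. The Jordan
homomorphism is then obtained by duality, and is normal by construction.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Consider semifinite von Neumann algebras $\M,\N$ and a linear isometry
$T\colon L^p(\M)\to L^p(\N)$, with $1\leq p<\infty$. When $p\neq2$, Yeadon
\cite{Y} showed that
\begin{equation}\label{Y0}
T(a)=wBJ(a),\qquad a\in\M\cap L^p(\M),
\end{equation}
where $w$ is a partial isometry, $J$ is a normal Jordan homomorphism and $B$
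is a positive operator commuting with the range of $J$. Most Hilbert space
isometries are not of this form. Le Merdy and Zadeh \cite[Theorem 4.2]{LMZ}
identified those which are: for $p=2$, a factorization (\ref{Y0}) exists
exactly when $T$ acts contractively on Junge's space $L^2(\M;\ell^1)$, and it
is enough to test this on sequences of length two. Our purpose is to give a
simpler proof of their result (Theorem \ref{main} below), with no restriction
on $\M$, $\N$ or $T$.

The proof in \cite{LMZ} goes through separating maps, that is, maps which
preserve the relation $a^*b=ab^*=0$. This relation is first characterized by
a norm inequality. Separating maps are then factorized in
\cite[Proposition 3.11]{LMZ}, a result found independently by Hong, Ray and
Wang \cite{HRW}. This is the long step. It takes from \cite{Y} the
construction of $J$ on the corners of finite trace, extends $J$ to $\M$ by
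means of the singular and normal parts of functionals, assembles $w$ and $B$
as in \cite{JRS}, and needs a further norm estimate to reach (\ref{Y0}).
Related constructions are found in \cite{dJC,HSZ,FHKX}. In particular
\cite{FHKX} writes a disjointness preserving map as a partial isometry times
a positive map, when the trace on $\M$ is finite.

Two observations allow us to bypass this step. The first one
(Lemma \ref{equality}) is that
$$
\norm{(x,y)}_{L^2(\N;\ell^1_2)}\leq\norm{x+y}_2
\quad\Longrightarrow\quad x^*y=|x|\,|y|.
$$
It applies to the images under $T$ of any two positive elements, disjoint or
not. This produces $w$ at once and reduces the problem to positive
isometries. The second one is that a positive isometry, divided by $B$ on a
dyadic spectral subspace of $B$, has an adjoint which is bounded on $L^1$
(Lemma \ref{dual} and Proposition \ref{positive}). Dualizing again gives a
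normal map defined on all of $\M$, so no Jordan homomorphism has to be built
on corners and extended.

For the converse implication we keep the idea of \cite[Theorem 3.15]{LMZ},
which is to exchange rows and columns on the antimultiplicative part of $J$.
In terms of $2\times2$ matrices, the estimate becomes Pythagoras' theorem.
Apart from basic noncommutative integration, the only result that we quote is
St\o rmer's decomposition of a Jordan homomorphism. It is used once, for this
converse, and it is also used in \cite{LMZ}. We do not reprove the results of
\cite{LMZ} on general separating maps on $L^p$-spaces, which are not needed
here.

\section{The $\ell^1$-valued norm and background}\label{sec2}

The algebras $\M$ and $\N$ carry normal semifinite faithful traces, both
denoted by $\tau$. We equip $M_2(\M)$ with the trace ${\rm tr}\otimes\tau$,
again denoted by $\tau$, and we view the elements of $L^2(M_2(\M))$ as
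$2\times2$ matrices over $L^2(\M)$. The support of a positive operator $h$ is
denoted by $s(h)$. We let $\E$ be the set of projections of $\M$ with finite
trace. The following facts are standard (see \cite{PX} and
\cite[Section V.2]{Ta}).

\begin{itemize}
\item[(F1)] If $a,b\in L^2(\M)^+$, then
$\tau(ab)=\norm{a^{1/2}b^{1/2}}_2^2\geq0$. If this number is zero, then
$ab=0$ and $s(a)s(b)=0$. The cone $L^2(\M)^+$ is self-dual. Consequently it is
weakly closed, the norm is increasing on it, and the adjoint of a positive
map between $L^2$-spaces is positive.
\item[(F2)] The set $\E$ is upward directed and every projection $r\in\M$ is
the supremum of the $e\in\E$ with $e\leq r$. The span of $\E$ is norm dense in
$L^2(\M)$ and $w^*$-dense in $\M$. For $h\in L^2(\M)^+$ we have
$\tau(h)=\sup_{e\in\E}\tau(eh)$.
\item[(F3)] A bounded operator on $L^2(\N)$ which commutes with all right
multiplications by elements of $\N$ is the left multiplication by an element
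of $\N$.
\end{itemize}

Following Junge \cite{J}, a sequence $(x_n)_{n\geq1}$ of $L^2(\M)$ belongs to
$L^2(\M;\ell^1)$ if one can write $x_n=\sum_k a_{kn}b_{kn}$, with
$a_{kn},b_{kn}\in L^4(\M)$, in such a way that $\sum_{k,n}a_{kn}a_{kn}^*$ and
$\sum_{k,n}b_{kn}^*b_{kn}$ converge in $L^2(\M)$. Its norm is
$$
\norm{(x_n)}_{L^2(\M;\ell^1)}=\inf\,
\Bignorm{\sum_{k,n}a_{kn}a_{kn}^*}_2^{\frac12}\,
\Bignorm{\sum_{k,n}b_{kn}^*b_{kn}}_2^{\frac12},
$$
the infimum running over all such decompositions. We write
$\norm{(x,y)}_{L^2(\M;\ell^1_2)}$ for the norm of $(x,y,0,0,\ldots)$.

\begin{definition}[\cite{LMZ}]
A bounded map $T\colon L^2(\M)\to L^2(\N)$ is $\ell^1$-contractive if
$(x_n)\mapsto(T(x_n))$ is a contraction from $L^2(\M;\ell^1)$ into
$L^2(\N;\ell^1)$. It is $\ell^1_2$-contractive if
$\norm{(T(x),T(y))}_{L^2(\N;\ell^1_2)}\leq\norm{(x,y)}_{L^2(\M;\ell^1_2)}$
for all $x,y\in L^2(\M)$.
\end{definition}

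We shall only use the norm through the next formula. It is modelled on
Haagerup's decomposable norm \cite{H} (compare \cite{LMZ2,Ne}), and the square
root argument in its proof appears in \cite[Proposition 5.1]{LMZ}.

\begin{lemma}\label{matrix}
A sequence $(x_n)$ of $L^2(\M)$ belongs to $L^2(\M;\ell^1)$ if and only if
there are $u_n,v_n\in L^2(\M)^+$ such that $u=\sum_nu_n$ and $v=\sum_nv_n$
converge in $L^2(\M)$ and
\begin{equation}\label{block}
\mat{u_n}{x_n}{x_n^*}{v_n}\geq0,\qquad n\geq1.
\end{equation}
In this case, taking the infimum over all such $u_n,v_n$, we have
$$
2\norm{(x_n)}_{L^2(\M;\ell^1)}^2=\inf\bigl(\norm{u}_2^2+\norm{v}_2^2\bigr).
$$
\end{lemma}

\begin{proof}
Given a decomposition of $(x_n)$, set $u_n=\sum_ka_{kn}a_{kn}^*$ and
$v_n=\sum_kb_{kn}^*b_{kn}$. Then
$$
\mat{u_n}{x_n}{x_n^*}{v_n}
=\sum_k\begin{pmatrix}a_{kn}\\ b_{kn}^*\end{pmatrix}
\begin{pmatrix}a_{kn}^*& b_{kn}\end{pmatrix}\geq0.
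$$
Conversely, a positive matrix (\ref{block}) is a sum of two terms of this
form, given by the two columns of its square root. Thus
$\norm{(x_n)}_{L^2(\M;\ell^1)}^2=\inf\norm{u}_2\norm{v}_2$. Finally
(\ref{block}) is preserved when $(u_n,v_n)$ is replaced by
$(tu_n,t^{-1}v_n)$ with $t>0$, and
$\inf_t\bigl(t^2\norm{u}_2^2+t^{-2}\norm{v}_2^2\bigr)=2\norm{u}_2\norm{v}_2$.
\end{proof}

For a sequence of length two, (F1) allows us to take $u_n=v_n=0$ for $n\geq3$.
For positive $x_n$ the choice $u_n=v_n=x_n$ is admissible, hence
\begin{equation}\label{pospair}
\norm{(a,b)}_{L^2(\M;\ell^1_2)}\leq\norm{a+b}_2,\qquad a,b\in L^2(\M)^+.
\end{equation}

\section{Jordan homomorphisms and positive isometries}\label{sec3}

By a Jordan homomorphism we mean a linear map $J\colon\M\to\N$ which preserves
adjoints and squares. St\o rmer's theorem \cite[Theorem 3.3]{S} provides a
projection $z$, central in the von Neumann algebra generated by $J(\M)$, such
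that
\begin{equation}\label{stormer}
\pi=zJ(\,\cdot\,)\ \text{ is a $*$-homomorphism},\quad
\sigma=(1-z)J(\,\cdot\,)\ \text{ is a $*$-antihomomorphism}.
\end{equation}

\begin{definition}[\cite{LMZ}]\label{YTF}
A Yeadon type factorization of a bounded map $T\colon L^2(\M)\to L^2(\N)$
consists of a partial isometry $w\in\N$, a positive self-adjoint operator $B$
affiliated with $\N$ and a normal Jordan homomorphism $J\colon\M\to\N$ such
that
\begin{itemize}
\item[(a)] $T(a)=wBJ(a)$ for $a\in\M\cap L^2(\M)$;
\item[(b)] $w^*w=J(1)=s(B)$;
\item[(c)] $J(\M)$ commutes with the spectral projections of $B$.
\end{itemize}
\end{definition}

The operator $B$ need not be $\tau$-measurable. By (b) and (c), the ordinary
products $BJ(a)$ and $wBJ(a)$ are closed and densely defined, and (a) is an
equality of closed operators.

We first treat the situation where there is no weight $B$. The duality
argument is the usual one for positive $L^1$--$L^\infty$ contractions (see
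\cite{JX}), and the last paragraph of the proof is classical.

\begin{lemma}\label{dual}
Let $R\colon L^2(\M)\to L^2(\N)$ be a bounded positive map such that $R(e)$ is
a projection for every $e\in\E$. Then $R$ agrees on $\M\cap L^2(\M)$ with a
normal Jordan homomorphism $J\colon\M\to\N$.
\end{lemma}

\begin{proof}
Let $y\in L^1(\N)\cap L^2(\N)$ be positive. Then $R^*(y)\geq0$ and
$$
\tau(R^*(y))=\sup_{e\in\E}\tau(eR^*(y))=\sup_{e\in\E}\tau(R(e)y)\leq\tau(y).
$$
Splitting an arbitrary $y\in L^1(\N)\cap L^2(\N)$ into four positive parts,
we get $\norm{R^*(y)}_1\leq4\norm{y}_1$. So $R^*$ induces a bounded positive
map $L^1(\N)\to L^1(\M)$. Its adjoint $J\colon\M\to\N$ is normal and positive.
For $a\in\M\cap L^2(\M)$ we have $\tau(J(a)y)=\tau(aR^*(y))=\tau(R(a)y)$ for
all $y\in L^1(\N)\cap L^2(\N)$, hence $J(a)=R(a)$.

If $r\in\M$ is a projection, then $J(r)$ is the limit of the increasing net of
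projections $R(e)$, with $e\in\E$ and $e\leq r$. Thus $J$ maps projections to
projections. It preserves their orthogonality, because two projections are
orthogonal exactly when their sum is a projection. Hence $J(a^2)=J(a)^2$ when
$a$ is self-adjoint with finite spectrum. This extends to all self-adjoint $a$
by norm density, and to all $a\in\M$ by polarization.
\end{proof}

For a positive map $S\colon L^2(\M)\to L^2(\N)$, let $s(S)$ be the smallest
projection $q\in\N$ such that $qS(a)=S(a)$ for all $a\in L^2(\M)$. The next
statement is known: see \cite{B} for bijections between factors and
\cite[Corollary 4.4]{LMZ} for the general case, as well as \cite{HRW,HSZ}. In
\cite{LMZ} it is deduced from the factorization of separating maps, whereas we
prove it directly. The operator $B$ is the same as in \cite{Y,JRS}.

\begin{proposition}\label{positive}
Every positive isometry $S\colon L^2(\M)\to L^2(\N)$ has a Yeadon type
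factorization whose partial isometry is the projection $s(S)$.
\end{proposition}

\begin{proof}
Put $q=s(S)$ and $q_e=s(S(e))$ for $e\in\E$. By (F2), $q=\sup_eq_e$. Let
$e\leq f$ in $\E$. Since $S$ is an isometry,
$\tau(S(e)S(f-e))=\tau(e(f-e))=0$. By (F1), the two terms of the sum
$S(f)=S(e)+S(f-e)$ have orthogonal supports. Therefore
$$
\chi_\Delta(S(f))\,q_e=\chi_\Delta(S(e))\leq\chi_\Delta(S(f))
$$
for every Borel set $\Delta\subset(0,\infty)$. The increasing limit
$E(\Delta)=\sup_f\chi_\Delta(S(f))$ is thus a spectral measure on $(0,\infty)$
with values in $\N$ and total mass $q$. (Multiplicativity passes to strong
limits of projections, and countable additivity follows by exchanging two
suprema.) It satisfies
\begin{equation}\label{Eq}
E(\Delta)q_e=q_eE(\Delta)=\chi_\Delta(S(e)),\qquad e\in\E.
\end{equation}
Let $B=\int\lambda\,dE(\lambda)$, so that $s(B)=q$. By (\ref{Eq}) we have
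$S(e)=Bq_e$, and $E(\Delta)$ commutes with $S(e)$. By density, $E(\Delta)$
commutes with $S(a)$ for every $a\in L^2(\M)$.

For $n\in\mathbb Z$, let $p_n=E\bigl((2^n,2^{n+1}]\bigr)$ and let
$C_n\in\N^+$ be the inverse of $Bp_n$ in $p_n\N p_n$. The map
$$
R_n(a)=C_nS(a)=C_n^{\frac12}S(a)C_n^{\frac12},\qquad a\in L^2(\M),
$$
is bounded and positive, and $R_n(e)=p_nq_e$ is a projection for $e\in\E$. Let
$J_n$ be the normal Jordan homomorphism given by Lemma \ref{dual}. Then
$J_n(1)=\sup_ep_nq_e=p_n$, so $J_n$ takes values in $p_n\N p_n$. The $p_n$ are
pairwise orthogonal with sum $q$. Hence $J=\sum_nJ_n$ is a normal Jordan
homomorphism with $J(1)=q$. For $e\in\E$, the projection $J(e)=q_e$ commutes
with $E$. By normality and (F2), so does all of $J(\M)$.

Finally let $a\in\M\cap L^2(\M)$. Then
$p_nS(a)=(Bp_n)R_n(a)=(Bp_n)J(a)$ for all $n$. The closed operators $S(a)$
and $BJ(a)$ are reduced by each $p_n$, they agree on the range of each $p_n$,
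and they vanish on the range of $1-q$. They are therefore the same orthogonal
direct sum, that is, $S(a)=BJ(a)$.
\end{proof}

\section{$\ell^1$-contractive isometries on $L^2$-spaces}\label{sec4}

The following lemma takes the place of the disjointness criterion
\cite[Lemma 4.1]{LMZ}. The compactness argument which opens its proof is the
one used for decomposable norms in \cite[Section 3.2]{AK}.

\begin{lemma}\label{equality}
Let $x,y\in L^2(\N)$. If $\norm{(x,y)}_{L^2(\N;\ell^1_2)}\leq\norm{x+y}_2$,
then $x^*y=|x|\,|y|$.
\end{lemma}

\begin{proof}
By (F1), a minimizing sequence $(u_1,v_1,u_2,v_2)$ in Lemma \ref{matrix} is
bounded in the Hilbert space $L^2(\N)^4$. The positive cone of $L^2(M_2(\N))$
is weakly closed and the norm is weakly lower semicontinuous. A weak cluster
point therefore gives positive matrices
$$
P=\mat{u_1}{x}{x^*}{v_1},\qquad Q=\mat{u_2}{y}{y^*}{v_2},
$$
with $\norm{u_1+u_2}_2^2+\norm{v_1+v_2}_2^2\leq2\norm{x+y}_2^2$. Let
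$\varepsilon={\rm diag}(1,-1)$. Conjugation by $\varepsilon$ changes the sign
of the off-diagonal entries, hence
$$
\tau\bigl((P+Q)\,\varepsilon(P+Q)\varepsilon\bigr)
=\norm{u_1+u_2}_2^2+\norm{v_1+v_2}_2^2-2\norm{x+y}_2^2\leq0.
$$
The left-hand side is the sum of the four numbers
$\tau(X\cdot\varepsilon Y\varepsilon)$, with $X$ and $Y$ equal to $P$ or $Q$.
Both $X$ and $\varepsilon Y\varepsilon$ are positive. By (F1), these four
numbers vanish and
$$
P\varepsilon P=Q\varepsilon Q=P\varepsilon Q=0.
$$
The lower right entries of these identities read $x^*x=v_1^2$, $y^*y=v_2^2$
and $x^*y=v_1v_2$. Since $v_1,v_2\geq0$, this is the result.
\end{proof}

We come to the theorem of Le Merdy and Zadeh. The way in which $w$ is defined
below is the usual construction of a common polar part, see e.g.\ \cite{AH}
for two bounded operators.

\begin{theorem}\label{main}
Let $\M,\N$ be semifinite von Neumann algebras and let
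$T\colon L^2(\M)\to L^2(\N)$ be a linear isometry. The following are
equivalent.
\begin{itemize}
\item[(i)] $T$ has a Yeadon type factorization.
\item[(ii)] $T$ is $\ell^1_2$-contractive.
\item[(iii)] $T$ is $\ell^1$-contractive.
\end{itemize}
\end{theorem}

\begin{proof}
It is clear that (iii) implies (ii).

\smallskip
(ii) $\Rightarrow$ (i). For $a,b\in L^2(\M)^+$, (\ref{pospair}) gives
$$
\norm{(T(a),T(b))}_{L^2(\N;\ell^1_2)}\leq\norm{a+b}_2=\norm{T(a)+T(b)}_2.
$$
Hence by Lemma \ref{equality},
\begin{equation}\label{gram}
T(a)^*T(b)=|T(a)|\,|T(b)|,\qquad a,b\in L^2(\M)^+.
\end{equation}
Expanding the squares of the norms, we deduce that
$$
\sum_i|T(a_i)|\,y_i\longmapsto\sum_iT(a_i)y_i,
\qquad a_i\in L^2(\M)^+,\ y_i\in\N,
$$
is a well-defined isometry on the space of such finite sums. Extend it to the
closure $K$ of this space in $L^2(\N)$, and by zero on $K^\perp$. The
resulting partial isometry commutes with right multiplications. By (F3), it
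is the left multiplication by a partial isometry $w\in\N$. Thus
$w^*wL^2(\N)=K$ and $T(a)=w|T(a)|$ for $a\geq0$.

Let $S=w^*T(\,\cdot\,)$. Then $S(a)=|T(a)|$ for $a\geq0$, so $S$ is positive
and $T=wS(\,\cdot\,)$. In particular $S$ is an isometry. Moreover $K$ is the
closed span of $S(L^2(\M))\N$, whence $w^*w=s(S)$. Now (i) follows from
Proposition \ref{positive}.

\smallskip
(i) $\Rightarrow$ (iii). Let $w,B,J$ be as in Definition \ref{YTF} and let
$z,\pi,\sigma$ be as in (\ref{stormer}). By (c), $z$ commutes with the
spectral projections of $B$. The map $S=w^*T(\,\cdot\,)$ equals $BJ(\,\cdot\,)$
on $\M\cap L^2(\M)$. By density $T=wS(\,\cdot\,)$, so $S$ is an isometry. It is
the sum of $S_1=zS(\,\cdot\,)$ and $S_2=(1-z)S(\,\cdot\,)$, whose ranges are
orthogonal in $L^2(\N)$. We claim that for $P\in L^2(M_2(\M))$,
\begin{equation}\label{swap}
P=\mat{u}{x}{x^*}{v}\geq0\quad\Longrightarrow\quad
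\mat{S_1(u)+S_2(v)}{S(x)}{S(x^*)}{S_1(v)+S_2(u)}\geq0.
\end{equation}
Since $P$ is the $L^2$-limit of $P\chi_{[0,k]}(P)$, we may assume that $P$ is
bounded. The matrix on the right is then the product of $1\otimes B$ and
$$
X=\mat{\pi(u)}{\pi(x)}{\pi(x^*)}{\pi(v)}
+\mat{\sigma(v)}{\sigma(x)}{\sigma(x^*)}{\sigma(u)}.
$$
The first term is the image of $P$ under a $*$-homomorphism. The second one
is, up to conjugation by the flip matrix, the image of $P$ under the
$*$-antihomomorphism $[m_{ij}]\mapsto[\sigma(m_{ji})]$. So $X\geq0$. As $X$
commutes with the spectral projections of $1\otimes B$, the claim follows.

Now let $(x_n)\in L^2(\M;\ell^1)$ and let $u_n,v_n,u,v$ be as in Lemma
\ref{matrix}. Apply (\ref{swap}) to the matrices (\ref{block}) and conjugate
by ${\rm diag}(w,1)$. We obtain positive matrices with upper right entries
$T(x_n)$, whose diagonal entries sum over $n$ to
$w\bigl(S_1(u)+S_2(v)\bigr)w^*$ and $S_1(v)+S_2(u)$. By Lemma \ref{matrix},
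$(T(x_n))$ belongs to $L^2(\N;\ell^1)$, and by Pythagoras' theorem,
\begin{align*}
2\norm{(T(x_n))}_{L^2(\N;\ell^1)}^2
&\leq\norm{S_1(u)+S_2(v)}_2^2+\norm{S_1(v)+S_2(u)}_2^2\\
&=\norm{S(u)}_2^2+\norm{S(v)}_2^2=\norm{u}_2^2+\norm{v}_2^2.
\end{align*}
Taking the infimum yields (iii).
\end{proof}

\begin{remark}
Condition (ii) was applied to pairs of positive elements only, and only to
obtain (\ref{gram}). Hence the identity (\ref{gram}) is a fourth equivalent
condition in Theorem \ref{main}. It also explains the factorization: the map
$a\mapsto|T(a)|$ is additive on $L^2(\M)^+$, and $BJ(\,\cdot\,)$ is its linear
extension.
\end{remark}

\end{document}
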